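\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\title{A Short Proof of the Strong Convergence of Multiplicative Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

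\begin{document}
\maketitle

\begin{abstract}
Banna, Capitaine and C\'ebron proved that the spectrum of a self-adjoint polynomial in a multiplicative $(\lambda,\tau)$-Brownian motion on $GL_N(\C)$ and in bounded deterministic matrices eventually lies in any neighborhood of the spectrum of its free counterpart. We give a short proof of this theorem in full generality. It relies on no earlier strong convergence theorem, and uses no resolvents, linearization, interpolation or $1/N$-expansion. Instead, operator norms are tested on one random vector. It\^o's formula for the length of a vector reduces the problem to polynomials in GUE matrices. The power method then explores only $O(\log^2N)$ directions, on which the GUE matrices act as sums of approximate creation and annihilation operators.
\end{abstract}

{\small \textit{2020 Mathematics Subject Classification:} 60B20, 46L54, 60H10.}

\section{Introduction}

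\paragraph*{Multiplicative Brownian motions and their large-$N$ limits.}
Independent matrices from the Gaussian Unitary Ensemble (GUE) are asymptotically free \cite{Voi}, so Hermitian Brownian motion converges in distribution to free Brownian motion. Biane \cite{Biane} obtained the analogous limit on the unitary group and conjectured it on $GL_N(\C)$. Convergence in $*$-distribution on $GL_N(\C)$ was established by C\'ebron \cite{Cebron} and Kemp \cite{Kemp}, and convergence of the empirical eigenvalue distribution by Brailovskaya, Cook, Kemp and Parraud \cite{BCKP}. The present paper is about operator norms.

\paragraph*{The model.}
We work with the family of Driver, Hall and Kemp \cite{DHK}. Given $\lambda\ge0$ and $\tau\in\C$ with $|\tau-\lambda|\le\lambda$, choose $a,b\ge 0$ and $\theta\in\R$ such that $\lambda=a^2+b^2$ and $\lambda-\tau=e^{2\ii\theta}(a^2-b^2)$. Put $\omega=(\lambda-\tau)/2$. Let $H,\tilde H$ be independent $N\times N$ Hermitian Brownian motions whose entries have variance $t/N$. Let $x,y$ be freely independent free Brownian motions in a von Neumann algebra $\A$ with a faithful normal tracial state $\varphi$. Set
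\[
Z_t=e^{\ii\theta}(aH_t+\ii b\tilde H_t),\qquad z_t=e^{\ii\theta}(ax_t+\ii by_t).
\]
The \emph{multiplicative $(\lambda,\tau)$-Brownian motion} and its free version \cite{HH} solve the It\^o equations
\begin{equation}\label{sde}
dG_t=G_t(\ii\,dZ_t-\omega\,dt),\quad G_0=I_N,\qquad\qquad dg_t=g_t(\ii\,dz_t-\omega\,dt),\quad g_0=1 .
\end{equation}

\paragraph*{Strong convergence.}
A sequence of tuples \emph{converges strongly} if the trace and the operator norm of every polynomial converge to those of the limit. For GUE matrices this is a theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}. Deterministic matrices were added by Male \cite{Male} and, assuming only boundedness, by Belinschi and Capitaine \cite{BC}. These proofs combine linearization with sharp estimates of Stieltjes transforms. Later proofs use interpolation \cite{CGP} or the polynomial method \cite{CGVvH}. Collins, Dahlqvist and Kemp \cite{CDK} treated unitary Brownian motion. Banna, Capitaine and C\'ebron \cite{BCC} treated all $(\lambda,\tau)$, through a multiplicative interpolation that yields an $O(N^{-2})$ estimate for products of resolvents and an $O(N^{-4})$ variance estimate.

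\paragraph*{Results.}
We give a new proof of the main theorem of \cite{BCC}. Throughout, a \emph{polynomial} is a noncommutative polynomial in the displayed arguments \emph{and their adjoints}. Let $(\A_N,\varphi_N)$ be the reduced free product of $(M_N(\C),\tr_N)$ and $(\A,\varphi)$, where $\tr_N$ is the normalized trace. For times $t_1,\dots,t_p\ge0$, write
\[
\bG=(G_{t_1},G_{t_1}^{-1},\dots,G_{t_p},G_{t_p}^{-1}),\qquad \bg=(g_{t_1},g_{t_1}^{-1},\dots,g_{t_p},g_{t_p}^{-1}).
\]

\begin{theorem}[{\cite[Theorem 1.1]{BCC}}]\label{main}
Let $A^N=(A^N_1,\dots,A^N_r)$ be deterministic $N\times N$ matrices with $\sup_{N,j}\|A^N_j\|<\infty$. Fix times $t_1,\dots,t_p\ge0$, a self-adjoint polynomial $Q$ and $\delta>0$. Almost surely, for all large $N$,
\[
\spec\big(Q(\bG,A^N)\big)\subset\spec\big(Q(\bg,A^N)\big)+(-\delta,\delta),
\]
where the second spectrum is taken in $\A_N$.
\end{theorem}

\begin{cor}[{\cite[Corollary 1.2]{BCC}}]\label{maincor}
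If moreover $A^N$ converges strongly to a tuple $\mathbf a$ in $\A$ that is free from $(g_t)_{t\ge0}$, then almost surely $(\bG,A^N)$ converges strongly to $(\bg,\mathbf a)$.
\end{cor}

The proof has two parts. The first replaces $G_t$ by its Euler scheme, which is a polynomial in GUE matrices. Deducing strong convergence for a diffusion from that of its driving noise is an idea of Guionnet and Shlyakhtenko \cite{GS}. The closest work is that of Wei and Yin \cite{WY}, who combine Euler schemes, a covering argument and Male's theorem for Hermitian equations with strongly convergent initial data. The Euler scheme of \eqref{sde} also appears in \cite{BCKP}, where a small-time norm estimate is obtained from a $1/N^2$-expansion. Here one application of It\^o's formula lets the same Gronwall argument handle the matrix and the free equation together.

The second part proves the required theorem on GUE and deterministic matrices directly. To our knowledge this argument is new, although its ingredients are not. The power method with a random start is analyzed in \cite{KW}. Revealing a Gaussian matrix along adaptively chosen vectors underlies the tridiagonal models \cite{Trotter,DE} and the conditioning arguments of \cite{Bolthausen,SER}. The fact that the algebraic relations between creation operators control norms is due to Pimsner \cite{Pimsner}; see also \cite{FR}. It was applied to strong convergence of free products by Shlyakhtenko in the appendix of \cite{Male}, and developed further in \cite{GKE}. Our observation is that, in the basis produced by the power method, the triangular parts of GUE matrices approximately satisfy these relations.

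We do not reprove the quantitative trace and variance estimates of \cite{BCC}, which are no longer needed for Theorem~\ref{main}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:setup} collects standard facts. Section~\ref{sec:idea} states the two intermediate results and derives Theorem~\ref{main} and its corollary from them. They are proved in Sections~\ref{sec:euler} and~\ref{sec:gue}. The Appendix proves the form of Pimsner's theorem that we use.

\section{Set-up and basic properties}\label{sec:setup}

\paragraph{Conventions.}
We take $N\ge2$ and write $|v|$ for the Euclidean norm of a vector. Almost sure limits are obtained from the Borel--Cantelli lemma, so the coupling between different values of $N$ is irrelevant. On tuples of norm at most $R$ in any $C^*$-algebra, a polynomial $P$ is bounded and Lipschitz, with constants depending only on $P$ and $R$.

Under a faithful trace, the spectrum of a self-adjoint element is the support of its distribution. Norms of polynomials are then determined by joint distributions. Under an arbitrary state the spectrum contains that support, so Theorem~\ref{main} implies the same inclusion in any $C^*$-probability space in which $\bg$ and $A^N$ are free.

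\paragraph{A random test vector.}
Throughout, $u$ is uniformly distributed on the unit sphere of $\C^N$ and independent of the given random matrices. For a fixed $Y\in M_N(\C)$,
\begin{equation}\label{test}
\PP\big(|Yu|^2\ge \varepsilon\|Y\|^2\big)\ge(1-\varepsilon)^{N-1},\qquad 0\le\varepsilon\le1 .
\end{equation}
Indeed, $|Yu|\ge\|Y\|\,|e^*u|$ for a top unit eigenvector $e$ of $Y^*Y$, and $|e^*u|^2$ has the $\mathrm{Beta}(1,N-1)$ law.

\paragraph{Stochastic calculus.}
From $d\langle H_{ij},H_{kl}\rangle=N^{-1}\delta_{il}\delta_{jk}\,dt$ we get
\begin{equation}\label{brackets}
d\langle Z_{ij},\overline{Z_{kl}}\rangle=\frac{\lambda}{N}\,\delta_{ik}\delta_{jl}\,dt,\qquad dZ\,dZ=2\omega I_N\,dt .
\end{equation}
We use two basic facts of free stochastic calculus. The first is the It\^o product rule, with $dz\,dz=2\omega\,dt$; see \cite{BS} and \cite[Section 4.3]{HH}. The second is the inequality $\|\int f\,dx\|^2\le8\int\|f_s\|^2ds$, valid for bounded, piecewise norm-continuous adapted processes $f$ \cite[Theorem 3.2.1]{BS}. Since $(a+b)^2\le2\lambda$, it gives
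\begin{equation}\label{freeBDG}
\Big\|\int_0^tf_s\,dz_s\Big\|^2\le16\lambda\int_0^t\|f_s\|^2\,ds .
\end{equation}

\begin{lemma}\label{inverse}
The elements $G_t$ and $g_t$ are invertible. The processes $(G_t^{-1})^*$ and $(g_t^{-1})^*$ solve \eqref{sde} with parameters $(\lambda,\bar\tau)$ and driving processes $Z^*$ and $z^*$.
\end{lemma}

\begin{proof}
The process $Z^*$ has the same form as $Z$, with $(-\theta,-\tilde H)$ in place of $(\theta,\tilde H)$. Let $K^*$ be the corresponding solution of \eqref{sde}, so that $dK=(-\ii\,dZ-\omega\,dt)K$. Then $d(GK)=G(dZ\,dZ-2\omega\,dt)K=0$, and $G_tK_t=I_N$. The free computation is identical, and a right inverse is an inverse in a von Neumann algebra with a faithful tracial state.
\end{proof}

\paragraph{Creation operators.}
We recall Voiculescu's matrix model of a semicircular system \cite{VDN}. Fix $d\ge1$. Let $\Gamma_N$ be the full Fock space over $\C^d\otimes\C^N\otimes\C^N$, with vacuum $\Omega$, and let $c_{i\mu\nu}$ be the left creation operators of the standard basis vectors. These are isometries whose ranges are orthogonal to each other and to $\Omega$.

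Let $M_N(\C)$ act on the first factor of $\cH_N=\C^N\otimes\Gamma_N$. We identify $\C^N$ with $\C^N\otimes\Omega$ and denote by $\pi$ the orthogonal projection onto it. With $E_{\mu\nu}$ the matrix units, set
\[
\ell_i=N^{-1/2}\sum_{\mu,\nu=1}^NE_{\mu\nu}\otimes c_{i\mu\nu},\qquad 1\le i\le d .
\]
For every $M\in M_N(\C)$,
\begin{equation}\label{toeplitz}
\ell_i^*M\ell_j=\delta_{ij}\tr_N(M),\qquad \ell_i^*\pi=0,\qquad M\pi=\pi M,\qquad\|M\pi\|=\|M\| .
\end{equation}

Consider the state $\tr_N\otimes\langle\Omega,\cdot\,\Omega\rangle$. By \eqref{toeplitz}, the $\ell_i$ have the joint distribution of standard creation operators, so the $\ell_i+\ell_i^*$ form a free semicircular system. This system is free from $M_N(\C)$. Indeed, a centered polynomial in the $\ell_i$ is a linear combination of nonempty words $\ell\cdots\ell\,\ell^*\cdots\ell^*$. In an alternating product of such words and traceless matrices, either a factor $\ell_i^*M\ell_j=0$ occurs or every $\ell$ precedes every $\ell^*$, and the state vanishes in both cases. Finally, the entries of the $\ell_i+\ell_i^*$ lie in the algebra of a standard semicircular system on $\Gamma_N$, where the vacuum state is a faithful trace \cite[Section 2.6]{VDN}.

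Consequently, if $s=(s_1,\dots,s_d)$ is any standard free semicircular system in $\A$, then for every polynomial $P$,
\begin{equation}\label{model}
\|P(s,A^N)\|_{\A_N}=\|P(\ell+\ell^*,A^N)\| .
\end{equation}

\section{Idea of the proof}\label{sec:idea}

For $n\ge1$, define the Euler approximation
\[
G^{(n)}_t=e^{-\omega t}\prod_{j\ge0}\Big(I_N+\ii\big(Z_{t\wedge\frac{j+1}{n}}-Z_{t\wedge\frac jn}\big)\Big),
\]
with $j$ increasing from left to right. Define $g_t^{(n)}$ in the same way from $z$. The two intermediate results are the following.

\begin{proposition}\label{euler}
For every $T>0$ there is $C=C(\lambda,T)$ such that, for each $t\le T$ and $n\ge1$,
\[
\|g_t\|\le C,\qquad\|g_t-g_t^{(n)}\|\le Cn^{-1/2},
\]
and, almost surely for all large $N$,
\[
\|G_t\|\le C,\qquad\|G_t-G_t^{(n)}\|\le Cn^{-1/2}.
\]
\end{proposition}

\begin{theorem}\label{gue}
Let $X=(X_1,\dots,X_d)$ be independent $N\times N$ GUE matrices with entries of variance $1/N$. Let $s$ be a standard free semicircular system in $\A$, and let $A^N$ be as in Theorem~\ref{main}. For every polynomial $P$, almost surely,
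\[
\limsup_{N\to\infty}\big(\|P(X,A^N)\|-\|P(s,A^N)\|\big)\le0 .
\]
\end{theorem}

The statement of Theorem~\ref{gue} is known \cite{Male,BC,CGP}. Section~\ref{sec:gue} proves it from scratch.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a polynomial $P$ and an integer $T$ larger than all the $t_j$. Cut $[0,T]$ at the $t_j$ and at the multiples of $1/n$. The normalized increments of $H$ and $\tilde H$ over the resulting intervals form a tuple $X$ of independent GUE matrices. Those of $x$ and $y$ form a free semicircular system $s$.

In $P(\bG,A^N)$, replace each $G_{t_j}$ and each $(G_{t_j}^{-1})^*$ by its Euler approximation, using Lemma~\ref{inverse} for the latter. The result is $P_n(X,A^N)$ for a polynomial $P_n$ that does not depend on $N$. The same replacement in $P(\bg,A^N)$ gives $P_n(s,A^N)$. By Proposition~\ref{euler}, there is $C'$ independent of $n$ and $N$ such that, almost surely for all large $N$,
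\begin{equation}\label{approx}
\|P(\bG,A^N)-P_n(X,A^N)\|+\|P(\bg,A^N)-P_n(s,A^N)\|\le C'n^{-1/2}.
\end{equation}
Apply Theorem~\ref{gue} to $P_n$, and then let $n\to\infty$. Almost surely,
\begin{equation}\label{normineq}
\limsup_{N\to\infty}\big(\|P(\bG,A^N)\|-\|P(\bg,A^N)\|\big)\le0 .
\end{equation}

It remains to pass from norms to spectra. Let $Q_N=Q(\bG,A^N)$, $q_N=Q(\bg,A^N)$ and $R=1+\sup_N\|q_N\|$. By \eqref{normineq}, almost surely $\|Q_N\|\le R$ for large $N$. The functions $f_N=\mathrm{dist}(\cdot,\spec(q_N))$ are $1$-Lipschitz and uniformly bounded on $[-R,R]$. By the Arzel\`a--Ascoli and Weierstrass theorems, each $f_N$ is within $\delta/4$ on $[-R,R]$ of a real polynomial $h_N$ taken from a fixed \emph{finite} set. Apply \eqref{normineq} to $h\circ Q$ for each $h$ in this set. Since $f_N(q_N)=0$, almost surely for large $N$,
\[
\|f_N(Q_N)\|\le\|h_N(Q_N)\|+\frac\delta4\le\|h_N(q_N)\|+\frac\delta2\le\frac{3\delta}4 .
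\]
Thus every eigenvalue of $Q_N$ is at distance less than $\delta$ from $\spec(q_N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Only the joint distribution of $(\bg,\mathbf a)$ matters, so we may take $\mathbf a$ free from $(x,y)$. Voiculescu's theorem, in the almost sure form recalled in \cite[Theorem 1.3]{Male}, gives $\tr_NP_n(X,A^N)\to\varphi(P_n(s,\mathbf a))$. Moreover $P_n(s,\mathbf a)\to P(\bg,\mathbf a)$ in norm by Proposition~\ref{euler}. With \eqref{approx}, this yields $\tr_NP(\bG,A^N)\to\varphi(P(\bg,\mathbf a))$ almost surely. Applying this to the powers of $P^*P$ and using faithfulness, we get $\liminf_N\|P(\bG,A^N)\|\ge\|P(\bg,\mathbf a)\|$.

For the upper bound we use, as in \cite{BCC}, that reduced free products preserve strong convergence \cite{Skoufranis,Pisier}. This says that $\|P(\bg,A^N)\|\to\|P(\bg,\mathbf a)\|$, and \eqref{normineq} concludes. Approximation by polynomials with coefficients in $\mathbb Q+\ii\mathbb Q$ provides a single null set for all $P$.
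\end{proof}

\section{Estimating the discretization error}\label{sec:euler}

For a random matrix $F$ independent of $u$, consider the norm
\[
\tn{F}=\big(\E|u^*F|^{2N}\big)^{1/(2N)} .
\]
It satisfies $\tn{I_N}=1$. Applying \eqref{test} to $F^*$ with $\varepsilon=1/2$ gives $\E\|F\|^{2N}\le4^N\tn{F}^{2N}$. By Markov's inequality,
\begin{equation}\label{markov}
\PP\big(\|F\|>4\tn{F}\big)\le4^{-N}.
\end{equation}
In this norm, matrix stochastic integrals obey the same bound as free ones.

\begin{lemma}\label{BDG}
Let $F$ be a matrix process, progressively measurable for the filtration of $(H,\tilde H)$, such that every moment of $\|F_s\|$ is bounded on $[0,t]$. Then
\[
\tn{\textstyle\int_0^tF_s\,dZ_s}^2\le3\lambda\int_0^t\tn{F_s}^2\,ds .
\]
\end{lemma}

\begin{proof}
Consider the row vectors $w_s=u^*F_s$ and $v_s=\int_0^sw\,dZ$, and let $q=|v|^2$. By \eqref{brackets}, $d\langle v_j,\overline{v_l}\rangle=\frac\lambda N|w|^2\delta_{jl}\,ds$. Therefore
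\[
dq=2\,\mathrm{Re}(dv\,v^*)+\lambda|w|^2ds,\qquad d\langle q\rangle\le\frac{4\lambda}N\,q\,|w|^2ds .
\]
By It\^o's formula, the drift of $q^N$ is at most
\[
N\lambda q^{N-1}|w|^2+2(N-1)\lambda q^{N-1}|w|^2\le3N\lambda q^{N-1}|w|^2 .
\]
The local martingale part is a martingale by the moment assumption. By H\"older's inequality, $h(s)=\E q_s^N$ satisfies $h'\le3N\lambda\,h^{1-1/N}\tn{F_s}^2$ almost everywhere. Hence $\frac d{ds}(\varepsilon+h)^{1/N}\le3\lambda\tn{F_s}^2$ for every $\varepsilon>0$. Integrate and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{euler}]
Let $\kappa=16\lambda$ and $[s]=\lfloor ns\rfloor/n$. The processes $M_t=e^{\omega t}G_t$ and $M^{(n)}_t=e^{\omega t}G_t^{(n)}$ satisfy
\[
M_t=I_N+\ii\int_0^tM_s\,dZ_s,\qquad M^{(n)}_t=I_N+\ii\int_0^tM^{(n)}_{[s]}\,dZ_s .
\]
For fixed $N$ and $n$ their moments are bounded on $[0,T]$, since the first solves a linear equation and the second is a polynomial in Gaussian increments.

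Lemma~\ref{BDG} gives $\tn{M_t}^2\le2+2\kappa\int_0^t\tn{M_s}^2ds$. By Gronwall's lemma, $\tn{M_t}^2\le K:=2e^{2\kappa T}$ on $[0,T]$. Lemma~\ref{BDG} then gives $\tn{M_s-M_{[s]}}^2\le\kappa K/n$. Set $\Delta(t)=\sup_{s\le t}\tn{M_s-M_s^{(n)}}^2$. Writing
\[
M_s-M^{(n)}_{[s]}=(M_s-M_{[s]})+(M_{[s]}-M_{[s]}^{(n)})
\]
and applying Lemma~\ref{BDG} once more, we obtain
\[
\Delta(t)\le\frac{2\kappa^2KT}n+2\kappa\int_0^t\Delta(s)\,ds,\qquad\text{hence}\qquad\Delta(T)\le\frac{\kappa^2K^2T}{n}.
\]
Since $|e^{-\omega t}|\le e^{\lambda T/2}$, the matrix bounds follow from \eqref{markov} and the Borel--Cantelli lemma. The free bounds follow from the same inequalities, with $\|\cdot\|$ in place of $\tn{\cdot}$ and \eqref{freeBDG} in place of Lemma~\ref{BDG}.
\end{proof}

\section{Fundamental result}\label{sec:gue}

We now prove Theorem~\ref{gue}. We shall construct operators $L_i$ that nearly satisfy the first relation in \eqref{toeplitz}, and such that $L_i+L_i^*$ agrees with $X_i$ on every vector met by the power method. The following deterministic lemma, proved in the Appendix, will then finish the argument.

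\begin{lemma}\label{pimsner}
For each $N$, let $L_1,\dots,L_d$ be bounded operators on $\cH_N$. Assume that
\begin{equation}\label{almost}
\big\|L_i^*\,w(A^N)\,L_j-\delta_{ij}\tr_N(w(A^N))\big\|\xrightarrow[N\to\infty]{}0
\end{equation}
for all $i,j$ and every monomial $w$, including $w=1$. Then, for every polynomial $P$,
\[
\limsup_{N\to\infty}\big(\|P(L,A^N)\|-\|P(\ell,A^N)\|\big)\le0 .
\]
\end{lemma}

Replacing $P$ by $P^*P$ in Theorem~\ref{gue}, we may assume that $Y=P(X,A^N)$ is Hermitian. Call the matrices $X_i$, $A_j^N$, $A_j^{N*}$ \emph{letters}, and let $J$ be the number of formal words of length at most $\deg P$ in the letters. Set
\[
m=\lceil\log^2N\rceil,\qquad k=Jm,
\]
and take $N$ so large that $k\le\sqrt N$.

\paragraph*{Step 1. An adapted basis.}
List the vectors $wY^ju$, where $0\le j<m$ and $w$ is a word of length at most $\deg P$. Order them first by $j$ and then by the length of $w$, and call them $v_1=u,v_2,\dots,v_k$. Each $v_n$ with $n\ge2$ is either a letter applied to an earlier vector or, when $w$ is empty, a fixed linear combination of earlier vectors.

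Define orthonormal vectors $e_1,\dots,e_k$ as follows, writing $\Pi_n$ for the projection onto $V_n=\mathrm{span}(e_1,\dots,e_n)$ and $\Pi_0=0$. The vector $e_n$ is the normalization of $(I_N-\Pi_{n-1})v_n$ if this is nonzero, and of the first nonzero column of $I_N-\Pi_{n-1}$ otherwise. In both cases $v_n\in V_n$. Let
\[
\cF_n=\sigma\big(u,\ X_ie_l:\ i\le d,\ l\le n\big).
\]
For $l\le n$ we have $X_iv_l=\sum_{l'\le n}(e_{l'}^*v_l)X_ie_{l'}$. It follows by induction that $v_n$ and $e_n$ are $\cF_{n-1}$-measurable. Define the $\cF_n$-measurable variables
\[
\gamma_{i,n}=e_n^*X_ie_n,\qquad\xi_{i,n}=(I_N-\Pi_n)X_ie_n .
\]

\begin{lemma}\label{conditioning}
Given $\cF_{n-1}$, the variables $\gamma_{1,n},\dots,\gamma_{d,n},\xi_{1,n},\dots,\xi_{d,n}$ are independent. Each $\gamma_{i,n}$ is a centered real Gaussian variable of variance $1/N$, and each $\sqrt N\,\xi_{i,n}$ is a standard complex Gaussian vector of $V_n^\perp$.
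\end{lemma}

\begin{proof}
We prove at the same time, by induction, that given $\cF_n$ the compressions of $X_1,\dots,X_d$ to $V_n^\perp$ are independent GUE matrices with entries of variance $1/N$. By unitary invariance, this property does not depend on the choice of an $\cF_n$-measurable orthonormal basis of $V_n^\perp$. It holds for $n=0$ because $u$ is independent of $X$.

Assume it for $n-1$, and take an $\cF_{n-1}$-measurable orthonormal basis of $V_{n-1}^\perp$ that starts with $e_n$. In this basis, the compression of $X_i$ to $V_{n-1}^\perp$ is
\[
\begin{pmatrix}\gamma_{i,n}&\xi_{i,n}^*\\ \xi_{i,n}&X_i'\end{pmatrix},
\]
where $X_i'$ is the compression to $V_n^\perp$. Given $\cF_{n-1}$, all the blocks $\gamma_{i,n},\xi_{i,n},X_i'$ are thus independent and have the stated laws. Moreover,
\begin{equation}\label{column}
X_ie_n=\xi_{i,n}+\gamma_{i,n}e_n+\sum_{l<n}(\xi_{i,l}^*e_n)\,e_l ,
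\end{equation}
because $e_l^*X_ie_n=(X_ie_l)^*e_n=\xi_{i,l}^*e_n$ for $l<n$. So $\cF_n$ is generated by $\cF_{n-1}$ and the $\gamma_{i,n},\xi_{i,n}$, and conditioning on it does not change the law of the $X_i'$.
\end{proof}

\paragraph*{Step 2. The triangular parts.}
Write $V=V_k$ and $\Pi=\Pi_k$, and define
\[
\Xi_i=\sum_{n\le k}\xi_{i,n}e_n^*,\qquad\Lambda_i=\Xi_i+\frac12\sum_{n\le k}\gamma_{i,n}e_ne_n^* .
\]
Since $\xi_{i,l}^*e_n=0$ for $l\ge n$, identity \eqref{column} says that
\begin{equation}\label{split}
X_iv=(\Lambda_i+\Lambda_i^*)v\qquad\text{for all }v\in V .
\end{equation}

\begin{lemma}\label{relations}
For every bounded deterministic sequence $M=M^N\in M_N(\C)$, almost surely
\[
\big\|\Lambda_i^*M\Lambda_j-\delta_{ij}\tr_N(M)\Pi\big\|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By linearity, assume that $M$ is Hermitian and $\|M\|\le1$. We have
\[
\Xi_i^*M\Xi_j-\delta_{ij}\tr_N(M)\Pi=\sum_{l,n\le k}\zeta_{ln}\,e_le_n^*,\qquad \zeta_{ln}=\xi_{i,l}^*M\xi_{j,n}-\delta_{ij}\delta_{ln}\tr_N(M).
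\]
We check with Lemma~\ref{conditioning} that $\E|\zeta_{ln}|^4=O(N^{-2})$, uniformly in $l$ and $n$.

Suppose that $(i,l)\ne(j,n)$, and by symmetry that $l\le n$. Given $\cF_{n-1}$ and $\xi_{i,l}$, the variable $\zeta_{ln}$ is a centered complex Gaussian of variance at most $|\xi_{i,l}|^2/N$. Hence $\E|\zeta_{ln}|^4\le2N^{-2}\E|\xi_{i,l}|^4\le4N^{-2}$.

Suppose that $(i,l)=(j,n)$. Given $\cF_{n-1}$, the variable $\xi_{i,n}^*M\xi_{i,n}$ has the law of $N^{-1}\sum_{\nu=1}^{N-n}\mu_\nu\eta_\nu$. Here the $\eta_\nu$ are independent exponential variables of mean $1$, and the $\mu_\nu\in[-1,1]$ are the eigenvalues of the compression of $M$ to $V_n^\perp$. The mean of this sum is within $k/N\le N^{-1/2}$ of $\tr_N(M)$, and its fourth central moment is $O(N^{-2})$.

By the triangle inequality in $L^4$,
\[
\E\big\|\Xi_i^*M\Xi_j-\delta_{ij}\tr_N(M)\Pi\big\|^4=O(k^8N^{-2}).
\]
Also $\E\|\Lambda_i-\Xi_i\|^4\le\sum_{n\le k}\E\gamma_{i,n}^4=3kN^{-2}$. Both bounds are summable in $N$, so both norms tend to $0$ almost surely. The case $M=I_N$ shows that $\|\Xi_i\|\to1$, which allows us to replace $\Xi$ by $\Lambda$.
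\end{proof}

\paragraph*{Step 3. Extension to the Fock space.}
On $\cH_N$, let $L_i$ act as $\Lambda_i$ on the subspace $V\subset\C^N\otimes\Omega$ and as $\ell_i$ on its orthogonal complement:
\[
L_i=\Lambda_i\pi+\ell_i(1-\Pi\pi).
\]
By \eqref{toeplitz}, the cross terms in $L_i^*ML_j$ vanish, and
\[
L_i^*ML_j-\delta_{ij}\tr_N(M)=\big(\Lambda_i^*M\Lambda_j-\delta_{ij}\tr_N(M)\Pi\big)\pi .
\]
There are countably many monomials, so Lemma~\ref{relations} shows that almost surely \eqref{almost} holds for all of them. Furthermore, $L_iv=\Lambda_iv$ and $L_i^*v=\Lambda_i^*v$ for $v\in V$. By \eqref{split},
\begin{equation}\label{agree}
(L_i+L_i^*)v=X_iv\qquad\text{for all }v\in V .
\end{equation}

\paragraph*{Step 4. The power method.}
Let $\hat Y=P(L+L^*,A^N)$. All the vectors listed in Step 1 belong to $V$. By \eqref{agree} and induction on the length of $w$,
\[
w(L+L^*,A^N)\,Y^ju=w(X,A^N)\,Y^ju
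\]
for every $j<m$ and every word $w$ of length at most $\deg P$. Hence $\hat YY^ju=Y^{j+1}u$ for $j<m$, and so $\hat Y^mu=Y^mu$.

Now apply \eqref{test} to $Y^m$, conditionally on $X$, with $\varepsilon=N^{-3}$. Since $Y$ is Hermitian, with probability at least $1-N^{-2}$ we have
\[
N^{-3/2}\|Y\|^m\le|Y^mu|=|\hat Y^mu|\le\|\hat Y\|^m .
\]
Thus, almost surely, $\|Y\|\le N^{3/(2m)}\|\hat Y\|$ for all large $N$, and $N^{3/(2m)}\to1$. By Lemma~\ref{pimsner} and \eqref{model}, almost surely $\|\hat Y\|\le\|P(s,A^N)\|+o(1)$. As $\|P(s,A^N)\|$ is bounded in $N$, Theorem~\ref{gue} follows. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{pimsner}}

The lemma is a consequence of the universal property of Toeplitz algebras \cite{Pimsner,FR}, applied in a sequence algebra as in the appendix of \cite{Male}. We include a direct proof.

\paragraph*{Exact relations.}
Taking $w=1$ in \eqref{almost} shows that $\|L_i\|\to1$. By a diagonal argument, it suffices to prove the lemma along a subsequence on which $\|P(\ell,A^N)\|$ and all the $\tr_N(w(A^N))$ converge. Along this subsequence, let $\cC$ be the $C^*$-algebra of bounded sequences of operators on the spaces $\cH_N$, modulo those tending to $0$ in norm. The norm of $\cC$ is the $\limsup$ of the norms.

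Denote by $L_i,\ell_i,\pi,A$ the classes of the corresponding sequences, and by $\cB$ the unital $C^*$-subalgebra generated by $A$. For each $B\in\cB$ there is a scalar $\psi(B)$ such that
\begin{equation}\label{exact}
L_i^*BL_j=\ell_i^*B\ell_j=\delta_{ij}\psi(B),\qquad\ell_i^*\pi=0,\qquad B\pi=\pi B,\qquad\|B\pi\|=\|B\| .
\end{equation}
For polynomials in $A$ this follows from \eqref{toeplitz} and \eqref{almost}, and it extends to $\cB$ by continuity.

From now on, polynomials have coefficients in $\cB$ and indeterminates $t_i,t_i^*$. Let $R=\|P(\ell,A)\|^2-P(t,A)^*P(t,A)$. Then $R(\ell)\ge0$, and we must show that $R(L)\ge0$.

\paragraph*{Adding a shift.}
Represent $\cC$ faithfully and unitally on a Hilbert space $\cK$. Let $S$ be the unilateral shift, $Sf_n=f_{n+1}$, on a Hilbert space with orthonormal basis $(f_n)_{n\ge0}$. Put $T_i=L_i\otimes S$, and let $\cB$ act on the first factor. Again $T_i^*BT_j=\delta_{ij}\psi(B)$.

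The unit vectors $h_n=n^{-1/2}(f_1+\dots+f_n)$ satisfy $Sh_n-h_n\to0$ and $S^*h_n-h_n\to0$. Hence, for $\eta\in\cK$,
\[
\langle\eta\otimes h_n,R(T)\,\eta\otimes h_n\rangle\longrightarrow\langle\eta,R(L)\eta\rangle .
\]
It is therefore enough to show that $R(T)\ge0$.

Call $\xi$ a \emph{vacuum vector} if $T_i^*B\xi=0$ for all $i$ and all $B\in\cB$. Let $\mathcal D$ be the closed span of the vectors $W(T)\xi$, with $W$ a polynomial and $\xi$ a vacuum vector. We claim that $\mathcal D$ is the whole space. The subspace $\cK\otimes f_0$ consists of vacuum vectors. If $\cK\otimes f_n\subset\mathcal D$, then $\mathcal D$ contains every $BL_i\eta\otimes f_{n+1}=BT_i(\eta\otimes f_n)$. If $\eta'\in\cK$ is orthogonal to all the $BL_i\eta$, then $\eta'\otimes f_{n+1}$ is a vacuum vector. So $\cK\otimes f_{n+1}\subset\mathcal D$, and the claim follows by induction.

\paragraph*{Positivity.}
By repeated use of the rule $t_i^*Bt_j\mapsto\delta_{ij}\psi(B)$, any polynomial $W$ reduces to an element $E(W)\in\cB$ plus a sum of words that begin with some $Bt_i$ or end with some $t_i^*B$. The same reduction is valid for $\ell$ and for $T$. Hence, for vacuum vectors $\xi,\xi'$,
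\[
\pi W(\ell)\pi=E(W)\pi,\qquad\langle\xi,W(T)\xi'\rangle=\langle\xi,E(W)\xi'\rangle .
\]
Let $W_1,\dots,W_n$ be polynomials and set $B_{\alpha\beta}=E(W_\alpha^*RW_\beta)$. The matrix
\[
(B_{\alpha\beta}\pi)_{\alpha,\beta}=\big(\pi W_\alpha(\ell)^*R(\ell)W_\beta(\ell)\pi\big)_{\alpha,\beta}
\]
is positive because $R(\ell)\ge0$. By \eqref{exact}, the map $B\mapsto B\pi$ is an injective $*$-homomorphism, and so is its entrywise extension to $M_n(\cB)$. Therefore $(B_{\alpha\beta})_{\alpha,\beta}$ is positive. For $\xi=\sum_\alpha W_\alpha(T)\xi_\alpha$ with vacuum vectors $\xi_\alpha$, we obtain
\[
\langle\xi,R(T)\xi\rangle=\sum_{\alpha,\beta}\langle\xi_\alpha,B_{\alpha\beta}\xi_\beta\rangle\ge0 .
\]
Such vectors $\xi$ are dense, so $R(T)\ge0$. \qed

\end{document}
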